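\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\HH}{\mathrm H}
\newcommand{\Sy}{\mathrm S}
\DeclareMathOperator{\adj}{adj}

\title{Generators of the ring of sections of the determinant bundle\\
on moduli spaces of sheaves on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small We bound the degrees of the generators of
the section ring of the Donaldson determinant bundle on the moduli space of
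semistable plane sheaves of rank $r$ with $c_1=0$ and $c_2=n$. The ring has a
minimal generator in every degree $d$ with $2\le d\le n^{\kappa}/32$, where
$\kappa=\max(\frac23,\frac{r-1}{r+1})$, and in fixed rank it is generated in
degrees $O(n)$. We also construct an equation of degree $O(d^{3/2})$ satisfied
by all reducible plane curves of degree $d$.}

\section{Introduction}

Fix integers $n\ge r\ge1$. Semistable sheaves of rank $r$ on the complex
projective plane, with $c_1=0$ and $c_2=n$, have an irreducible projective
moduli space $\M=\M(r,n)$ of dimension $2rn-r^2+1$ \cite{DLP}. It carries the
Donaldson determinant bundle $\D$, whose section ring
\[
R=\bigoplus_{d\ge0}R_d,\qquad R_d=\HH^0(\M,\D^{\otimes d}),
\]
is the ring of generalized theta functions of the plane.

Le Potier's strange duality conjecture describes each $R_d$ in terms of sheaves
on curves of degree $d$. Danila \cite{D1} determined $R_1$ for $r=2$ and
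$n\le19$, in answer to a question of Beauville, and Abe \cite{Abe} removed the
restriction on $n$. Yuan \cite{Y} proved the conjecture in every rank for
$d\le3$, and showed that $R_d$ is spanned by theta sections for every $d$.
Less is known about the multiplication of $R$. Danila found its Hilbert series
for $r=2$ and $n=3,4$ \cite{D2}. For $r=1$ the ring is the normalization of
the coordinate ring of a Chow variety, and Raicu, Sam and Weyman computed its
regularity \cite{RSW}.

This article is concerned with the degrees in which new theta functions
appear. Put
\[
Q_d=R_d\Big/\sum_{0<a<d}R_aR_{d-a},
\]
so that $\dim Q_d$ is the number of minimal generators of $R$ of degree $d$.

\begin{theorem}\label{main}
Let $\kappa=\max\bigl(\frac23,\frac{r-1}{r+1}\bigr)$.
\begin{itemize}
\item[\rm(i)] $Q_d\ne0$ for every $d$ with $2\le d\le n^{\kappa}/32$.
\item[\rm(ii)] $Q_d\ne0$ for every $d$ with $2\le d\le\min(n/32,\,2^r-1)$.
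\item[\rm(iii)] There is a constant $C(r)$ such that $Q_d=0$ for $d>C(r)\,n$.
One can take $C(1)=1$ and $C(2)=4$.
\end{itemize}
\end{theorem}

The substance is in (i) and (ii); part (iii) follows from standard arguments.
Together they show that the largest degree of a generator grows like
$n^{1-O(1/r)}$. In particular, no exponent smaller than $1$ can replace the
exponent in (iii) for all ranks. By contrast, a power of $\D$ that depends only
on $r$ is globally generated.

\begin{corollary}\label{cor}
For $1\le k\le n^\kappa/64$ the map $\Sy^2R_k\to R_{2k}$ is not surjective.
For fixed $r$ and $n\to\infty$, every system of generators of $R$ has at least
$\exp\bigl((\kappa-\frac12-o(1))\,n\log n\bigr)$ elements.
\end{corollary}

The proof goes as follows. By Yuan's theorem, a linear form on $Q_d$ is a
polynomial of a certain type on the $d\times d$ matrices of linear forms,
which vanishes on the block diagonal ones. Section~\ref{theta} gives an
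explicit supply of polynomials of this type. We look for a combination of them
that detects a block decomposition, using only the $d$ branches of the
determinantal curve along a line.

The first construction uses the curve alone. It works in any dimension, and
gives the following statement, proved in Section~\ref{rankone}. For $N\ge2$ put
\[
\gamma_N(w)=\sum_{j=1}^{w}(j-1)\binom{j+N-2}{N-2}.
\]

\begin{theorem}\label{forms}
Let $N,d\ge2$. Let $\delta_N(d)$ be the least degree of a nonzero homogeneous
polynomial on $\HH^0(\PP_N,\OO(d))$ that vanishes on all reducible forms. If
$\gamma_N(w)\ge d-1$, then
\[
d<\delta_N(d)\le(4w+1)\,d .
\]
In particular $\delta_2(d)\le11\,d^{3/2}$, and $\delta_N(d)=O(d^{1+1/N})$ for
fixed $N$. If $\binom N2\ge d-1$, then $d<\delta_N(d)\le9d$.
\end{theorem}

Ruppert's equations \cite{Ru} (see also \cite{FGOV}) have degree $d^2-1$.
They cut out the reducible locus, which we do not claim for ours, but they
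would give only the exponent $\frac12$ in Theorem~\ref{main}. The linear
relations between branches that we use are the classical ones of Reiss and
Wood \cite{Wo}. Relations of this kind also underlie the recombination step in
polynomial factorization \cite{CL}.

The second construction, in Section~\ref{higher}, is the main one. It uses the
line bundle on the curve and all of the rank. We extract from the theta
functions a product of $r$ determinants of Szeg\H o kernels, as in Fay's
identity \cite{Fay}. This attaches a vector of $\mathbb Z^r$ to each branch,
and on a block diagonal matrix the product vanishes unless the vectors of each
block sum to zero. Long zero-sum sequences with no proper zero-sum subsequence
are the usual source of large generators for torus invariants (see \cite{DM}).
We realize such a sequence at a cost in $c_2$ that is almost linear in its
length.

We neither prove nor assume the strange duality conjecture. Our bounds also
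stop short of the exact exponent in a fixed rank.

\section{Preliminaries}\label{prelim}

Notation: we work over $\C$. We put $U=\HH^0(\PP_N,\OO(1))$, with basis
$z_0,\dots,z_N$. A form $f\in\Sy^dU$ is written as a polynomial $f(x,y)$ in
$x=z_1/z_0$ and $y=(z_2/z_0,\dots,z_N/z_0)$. We assume $d\ge2$ unless
otherwise stated.

\subsection{Branches along a line}

Let $f_\infty$ be the coefficient of $x^d$ in $f$. Let $\Omega\subset\Sy^dU$
be the open set where $f_\infty\neq0$ and $f(x,0)$ has distinct roots. For
$f\in\Omega$ we have
\[
f=f_\infty\prod_{i=1}^d\bigl(x-\xi_i(y)\bigr),\qquad
\xi_i(y)=\sum_\alpha\xi_{i,\alpha}\,y^\alpha .
\]
The convergent series $\xi_i$ are the \emph{branches} of $f$, and the tuple
$\xi=(\xi_1,\dots,\xi_d)$ is an \emph{ordering} of them.

Give the variable $\xi_{i,\alpha}$ degree $1$ and weight $|\alpha|$. Let
$\cJ(w,e)$ be the span of the monomials in the $\xi_{i,\alpha}$ which, for
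each $i$, have weight at most $w$ and degree at most $e$ in the variables
with first index $i$.

\subsection{Symmetrization}

The cost of turning a function of the branches into a polynomial in $f$
depends on its complexity in each branch separately, and not on the total.

\begin{lemma}\label{trace}
Let $s\ge e+(4w+1)(d-1)$. Fix $f^\circ\in\Omega$ and an ordering $\xi^\circ$
of its branches. There is a function $\lambda(f,\xi)$ of a point $f\in\Omega$
and an ordering $\xi$ of its branches, with the following properties.
\begin{itemize}
\item[\rm(i)] $\lambda(f^\circ,\xi)\ne0$ if and only if $\xi=\xi^\circ$.
\item[\rm(ii)] For every $P\in\cJ(w,e)$, the sum
$\sum_\xi\lambda(f,\xi)P(\xi)$ over all orderings is the restriction to
$\Omega$ of a homogeneous polynomial of degree $s$ in $f$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lagrange interpolation there is a polynomial $L$ in
$\xi_{1,0},\dots,\xi_{d,0}$, of degree at most $d-1$ in each variable, which
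is $1$ at $\xi^\circ$ and $0$ at the other orderings for $f^\circ$. Put
\[
\Delta=\prod_{i<j}(\xi_{i,0}-\xi_{j,0}),\qquad
\lambda=f_\infty^{\,s}\,L\,\Delta^{4w}.
\]
Then (i) holds. The function $\Sigma=\sum_\xi L\Delta^{4w}P$ is homogeneous of
degree $0$ in $f$, and we must bound its poles.

Suppose first that $f_\infty=1$, and let $\epsilon_i=\partial_xf(\xi_{i,0},0)$.
Substitute $x=\xi_{i,0}+\epsilon_iX$ and $y=\epsilon_i^2Y$ in
$f/\epsilon_i^2$. The result is $X$ plus an element of the ideal $(Y,X^2)$,
and its coefficients are polynomials in $\xi_{i,0}$ and the coefficients of
$f$. Solving for $X$ shows that $\epsilon_i^{2|\alpha|-1}\xi_{i,\alpha}$ is
such a polynomial for every $\alpha\ne0$. Since
$\prod_i\epsilon_i=\pm\Delta^2$, the product $\Delta^{4w}P$ is a polynomial in
the roots $\xi_{i,0}$ and the coefficients of $f$. Its symmetrization $\Sigma$
is therefore regular wherever $f_\infty\ne0$.

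Near a general point of the hyperplane $f_\infty=0$, all branches but one
depend holomorphically on $f$. The remaining one does so after multiplication
by $f_\infty$, because $-f_\infty\sum_i\xi_i(y)$ is the coefficient of
$x^{d-1}$ in $f$. The degree of $L\Delta^{4w}P$ in any one branch is at most
$(d-1)+4w(d-1)+e\le s$. So $\Sigma$ has a pole of order at most $s$ along this
hyperplane, and (ii) follows.
\end{proof}

\section{Theta functions}\label{theta}

Here $N=2$ and $n\ge r\ge2$. We reduce the lower bounds to the construction of
a polynomial in matrices, and we prove the upper bound.

\subsection{Matrices of linear forms}

For a sheaf $F$ of $\M$, the sheaves $F(-2)$ and $F(-1)$ have cohomology only
in degree $1$, of dimension $n$. The fibre of $\D$ at $F$ is
$\det\HH^1(F(-1))\otimes\det\HH^1(F(-2))^{-1}$. A $d\times d$ matrix of linear
forms $W=z_0W_0+z_1W_1+z_2W_2$ defines a section $\theta_W\in R_d$ by
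\[
\theta_W(F)=\det\Bigl(\sum_jz_j\otimes W_j:\
\HH^1(F(-2))\otimes\C^d\longrightarrow\HH^1(F(-1))\otimes\C^d\Bigr).
\]
We have $\theta_{W'\oplus W''}=\theta_{W'}\theta_{W''}$. We call $W$
\emph{split} if it is block diagonal with two blocks of positive size, and we
write $W(x,y)=W_0+xW_1+yW_2$.

When $\det W\neq0$, the section $\theta_W$ is the theta section attached to
the cokernel of $W:\OO(-2)^d\to\OO(-1)^d$. These cokernels form a dense open
subset of the moduli space of semistable one-dimensional sheaves of degree $d$
and Euler characteristic $0$ \cite[\S5.1]{Y}. Yuan proves, using the work of
Derksen and Weyman \cite{DW}, that the strange duality map from $R_d^*$ to the
theta functions on that moduli space is injective. This amounts to the
following statement.

\begin{theorem}[Yuan, {\cite[Theorem 1.2]{Y}}]\label{yuan}
For every $d\ge1$, the sections $\theta_W$ span $R_d$.
\end{theorem}

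\subsection{A family of determinants}

Let $m\ge1$. Choose points $(x_k,y_k)\in\C^2$ with distinct $x_k$, row vectors
$u_k$ and column vectors $u'_k$ of length $r$ with $u_ku'_k=0$, for
$1\le k\le m$. Define $m\times m$ matrices by
\begin{equation}\label{AB}
A=\operatorname{diag}(x_1,\dots,x_m),\qquad B_{kk}=y_k,\qquad
B_{kl}=\frac{u_ku'_l}{x_k-x_l}\quad(k\ne l).
\end{equation}
Let $\cS_m$ be the vector space of polynomials in $W$ spanned by all the
determinants
\begin{equation}\label{det}
\det\,(1\otimes W_0+A\otimes W_1+B\otimes W_2).
\end{equation}

\begin{lemma}\label{module}
Let $\Phi$ be a homogeneous polynomial of degree $s\ge1$ on $\Sy^dU$. Then
$\Phi(\det W)\in\cS_s$ and $\Phi(\det W)\,\cS_m\subset\cS_{m+s}$.
\end{lemma}

\begin{proof}
Adding a point $(x,y)$ with $u=u'=0$ multiplies \eqref{det} by $\det W(x,y)$.
Products of $s$ evaluations at general points span the homogeneous polynomials
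of degree $s$ on $\Sy^dU$.
\end{proof}

\begin{proposition}\label{criterion}
The dimension of $Q_d$ is at least that of the space of elements of $\cS_n$
which vanish on all split matrices.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the space of polynomials $W\mapsto T(\theta_W)$, where
$T\in R_d^*$. We first show that $\cS_n\subset\mathcal T$.

Recall the ADHM description \cite[Chapter 2]{N}. Consider the quadruples of
matrices $(A,B,I,J)$, of sizes $n\times n$, $n\times n$, $n\times r$ and
$r\times n$, such that $[A,B]+IJ=0$ and the image of $I$ generates $\C^n$
under $A$ and $B$. They form a principal $\mathrm{GL}_n$-bundle $Y$ over the
moduli space of torsion-free sheaves $F$ of rank $r$ with $c_2=n$, trivialized
on the line $z_0=0$. That moduli space is smooth and connected
\cite[\S3]{NY}, so $Y$ is irreducible. In suitable bases, $1,A,B$ are the
matrices of $z_0,z_1,z_2:\HH^1(F(-2))\to\HH^1(F(-1))$.

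A general sheaf of $\M$ is trivial on a general line \cite{HL}. Hence $F$ is
semistable on a nonempty open subset of $Y$. There the polynomial \eqref{det}
lies in $\mathcal T$, with $T$ the evaluation at $F$. As $\mathcal T$ is a
finite-dimensional vector space, \eqref{det} lies in $\mathcal T$ on the whole
closure of $Y$.

The matrices \eqref{AB} satisfy $[A,B]+IJ=0$, where $I$ has rows $u_k$ and $J$
has columns $-u'_l$. If all the $u_k$ are nonzero, the quadruple belongs to
$Y$, since $A$ has distinct eigenvalues. For $r\ge2$ the quadric $uu'=0$ is
irreducible, so all the data \eqref{AB} lie in the closure of $Y$. Thus
$\cS_n\subset\mathcal T$.

Now suppose that $T(\theta_W)$ vanishes for all split $W$. Then $T$ kills all
products $\theta_{W'}\theta_{W''}$. By Theorem~\ref{yuan} it kills
$R_aR_{d-a}$ for $0<a<d$, so $T\in Q_d^*$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
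There is an integer $k=k(r)\geq1$ such that $Q_d=0$ for $d\ge2rkn$. One can
take $k(2)=1$.
\end{proposition}

\begin{proof}
Let $F$ be a sheaf of $\M$. By Flenner's theorem \cite{Fl}, its restriction to
a general curve $C$ of a degree $a$ depending only on $r$ is a semistable
bundle. By \cite{Po} there is a bundle $G$ on $C$, of a rank $b$ depending
only on $r$, with $\HH^*(F\otimes G)=0$. Then $\chi(G)=0$, and $G$ defines a
section of $\D^{\otimes ab}$ that does not vanish at $F$. So $\D^{\otimes k}$
is globally generated for $k=ab$. For $r=2$ the bundle $\D$ is itself globally
generated, being the pullback of $\OO(1)$ by the jumping lines morphism
\cite[\S1]{D1}.

The variety $\M$ has rational singularities, its dualizing sheaf is
$\D^{\otimes-3r}$, and $\D$ is nef and big. The Kawamata--Viehweg theorem
gives $\HH^q(\M,\D^{\otimes j})=0$ for $q>0$ and $j\ge0$; see \cite[\S3]{D2}.
Choose $\dim\M+1$ sections of $\D^{\otimes k}$ with no common zero, and twist
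their Koszul complex by $\D^{\otimes d}$. Since $\dim\M+1\le2rn$, all terms of
this exact complex are acyclic when $d\ge2rkn$. Hence $R_kR_{d-k}=R_d$.
\end{proof}

\section{Sections on the Hilbert scheme}\label{rankone}

The space $\M(1,n)$ is the Hilbert scheme of $n$ points. The bundle $\D$ comes
from $\OO(1,\dots,1)$ through the Hilbert--Chow morphism, so that
$R_d=\Sy^n(\Sy^dU)$, as in \cite[\S4]{D1}. This space is spanned by the powers
$f^n$, and the product of $R$ is $g^n\cdot h^n=(gh)^n$. Therefore
\begin{equation}\label{dual}
Q_d^*=\{\text{homogeneous polynomials of degree $n$ on $\Sy^dU$ vanishing on
reducible forms}\}
\end{equation}
when $r=1$. In the rest of this section $N\ge2$ is arbitrary, and we prove
Theorem~\ref{forms}.

\subsection{The Reiss vectors}

To a power series $\xi(y)$ we attach the vector
\[
\varphi_w(\xi)=\bigl(\text{coefficient of $y^\alpha$ in
$\xi^k$}\bigr)_{1\le k<|\alpha|\le w}\ \in\ \C^{\gamma_N(w)}.
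\]
By Newton's formulas, the sum of the $k$-th powers of the branches of a form is
a polynomial in $y$ of degree at most $k$. So the vectors of the branches of a
form sum to zero. Let $\varrho_w(f)$ be the rank of
$\varphi_w(\xi_1),\dots,\varphi_w(\xi_d)$. Applying this remark to $f$ and to
its factors gives
\begin{equation}\label{drop}
\varrho_w(f)\le d-1\ \text{ for all }f\in\Omega,\qquad
\varrho_w(f)\le d-2\ \text{ if $f$ is reducible.}
\end{equation}

\begin{lemma}\label{rank}
If $d\geq1$ and $\gamma_N(w)\ge d-1$, then $\varrho_w(f)=d-1$ for a general
form $f$ of degree $d$.
\end{lemma}

\begin{proof}
The condition is open, so one example suffices. We use induction on $d$, the
case $d=1$ being trivial. Let $g$ be a general form of degree $d-1$. The
vectors of its branches span a subspace $H$ of dimension $d-2$.

Put $w'=\min(w,d)$. Then $\gamma_N(w')\ge d-1$, because
$\gamma_N(d)\ge\binom d2$. So there is a nonzero linear form
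$\ell=(\ell_{k,\alpha})$ which vanishes on $H$ and involves only coordinates
with $|\alpha|\le w'$.

Let $c$ be a constant with $g(c,0)\neq0$, let $h$ be a polynomial of degree at
most $d$, and put $f_t=(x-c)g-th$. For small $t$, the form $f_t$ has $d-1$
branches that tend to those of $g$, and one further branch
\[
\xi_t=c+t\eta+O(t^2),\qquad \eta(y)=h(c,y)/g(c,y).
\]
The vector $t^{-1}\varphi_w(\xi_t)$ tends to
$(kc^{k-1}\eta_\alpha)_{k,\alpha}$, on which $\ell$ takes the value
\[
\sum_\alpha\eta_\alpha\sum_kk\,\ell_{k,\alpha}\,c^{k-1}.
\]
For general $c$, one of the inner sums is nonzero. The coefficients
$\eta_\alpha$ with $|\alpha|\le d$ can be prescribed freely by the choice of
$h$. We can thus make the limit vector lie outside $H$. Then
$\varrho_w(f_t)\ge d-1$ for small $t\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{forms}}

By Lemma~\ref{rank}, some minor $P$ of size $d-1$ of the matrix with columns
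$\varphi_w(\xi_i)$ is nonzero at some $(f^\circ,\xi^\circ)$. This minor lies
in $\cJ(w,w)$. Apply Lemma~\ref{trace} with $s=(4w+1)d$. We obtain a
homogeneous polynomial $\sum_\xi\lambda(f,\xi)P(\xi)$ of degree $s$ which is
nonzero at $f^\circ$. By \eqref{drop} it vanishes on the reducible forms of
$\Omega$. These are dense in the set of all reducible forms, so
$\delta_N(d)\le s$.

For $N=2$ we have $\gamma_2(w)=\binom w2$ and can take
$w=\lceil\sqrt{2d}+\frac12\rceil$. Then $4w+1\le4\sqrt{2d}+7\le11\sqrt d$. The
other two special cases hold because $\gamma_N$ is a polynomial of degree $N$
and $\gamma_N(2)=\binom N2$.

For the lower bound we use a chain of contractions, as McKay does in
\cite{McK}. Let $\Phi$ be homogeneous of degree $s\le d$, and suppose that it
vanishes on all products $\ell g$ with $\ell\in U$. Write $\Phi$ also for its
symmetric multilinear form, and put
$P(u_1,\dots,u_s)=\Phi(u_1^d,\dots,u_s^d)$ for $u_i\in U$. Polarizing in $g$
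gives
\[
(\ell\cdot\partial_{u_s})\cdots(\ell\cdot\partial_{u_1})P
=d^{\,s}\,\Phi(\ell u_1^{d-1},\dots,\ell u_s^{d-1})=0 .
\]
On polynomials of bidegree $(j,d)$ in $(\ell,u_i)$, the operator
$\ell\cdot\partial_{u_i}$ is the raising operator of $\mathfrak{sl}_2$ on a
space of weight $j-d$. It is injective for $j<d$. Here $j\le s-1<d$ at each
step, so $P=0$ and $\Phi=0$. \qed

\section{Sections in higher rank}\label{higher}

We return to $N=2$ and $r\ge2$. This section proves the following statement.

\begin{theorem}\label{cusp}
Let $\rho\ge1$ be an integer, and suppose that
$2\le d\le1+\rho+\dots+\rho^{r-1}$ and $n\ge8\rho^2d$. Then $\cS_n$ contains a
nonzero polynomial that vanishes on all split matrices.
\end{theorem}

\subsection{A coloured tree}\label{tree}

Choose a rooted tree with vertex set $\{1,\dots,d\}$, in which each vertex has
depth at most $r-1$ and at most $\rho$ children. The root has depth $0$. To
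each vertex we attach some \emph{marks}, each carrying an ordered pair of
colours from $\{0,\dots,r-1\}$:
\begin{itemize}
\item a vertex of depth $h$ with $\nu\ge1$ children receives one mark
$(h,h+1)$ and $\nu-1$ marks $(0,h+1)$;
\item a leaf of depth $h$ receives one mark $(h,0)$.
\end{itemize}
Number the marks from $1$ to $m$. Let $i(k)$ be the vertex of the mark $k$,
and $(a_k,b_k)$ its colours. We have $m\le2d$, and each vertex has at most
$\rho$ marks. Since the root is not a leaf, no colour occurs both as a first
and as a second colour at the same vertex:
\begin{equation}\label{disjoint}
a_k=b_l\ \Longrightarrow\ i(k)\ne i(l).
\end{equation}

Call a set $V$ of vertices \emph{balanced} if, among the marks of $V$, each
colour occurs as often in first position as in second position.

\begin{lemma}\label{balanced}
The balanced sets are the empty set and the set of all vertices.
\end{lemma}

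\begin{proof}
A colour $h\ge1$ occurs in first position once for each vertex of $V$ of depth
$h$. It occurs in second position once for each child of a vertex of $V$ of
depth $h-1$. The condition for the colour $0$ follows from the others by
counting marks. So the full set is balanced, and the complement of a balanced
set is balanced. A balanced set containing the root contains all vertices of
depth $h$, by induction on $h$.
\end{proof}

\subsection{The polynomial $\Gamma$}

Let $e_0,\dots,e_{r-1}$ be the standard basis of $\C^r$. In \eqref{AB} take
$u_k=t_k\,{}^te_{a_k}$ and $u'_k=e_{b_k}$, with parameters $t_k$. This is
allowed because $a_k\ne b_k$. For $k\neq l$, the entry $B_{kl}$ is then
$t_k/(x_k-x_l)$ if $a_k=b_l$, and zero otherwise. Put
\[
\Gamma(W;x,y)=\prod_{k<l}(x_k-x_l)^2\cdot
\bigl(\text{coefficient of $t_1\cdots t_m$ in \eqref{det}}\bigr).
\]
Each term of this coefficient uses exactly one off-diagonal entry from each
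row of $B$. So $x_k-x_l$ occurs at most twice in its denominator, and $\Gamma$
is a polynomial:
\begin{equation}\label{expand}
\Gamma=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}(W)\,x^\alpha y^\beta,
\qquad\Gamma_{\alpha\beta}\in\cS_m .
\end{equation}
Its degree in each $x_k$ is at most $2(m-1)+d\le5d$.

Now let $f=\det W$ belong to $\Omega$, and let $\xi$ be an ordering of its
branches. We place the $k$-th point on the branch $i(k)$, and obtain a
convergent power series
\[
\Gamma_{W,\xi}(y_1,\dots,y_m)=\Gamma(W;x,y)\big|_{x_k=\xi_{i(k)}(y_k)}.
\]
Each point $p_k=(x_k,y_k)$ is then a smooth point of the curve $f=0$. So
$W(p_k)$ has corank one, and $\adj W(p_k)=v_kv'_k$ for a column $v_k$ and a
row $v'_k$. These can be chosen holomorphic and nonvanishing near $y_k=0$.

\begin{lemma}\label{formula}
Wherever the $x_k$ are distinct, we have
$\Gamma_{W,\xi}=\prod_{k<l}(x_k-x_l)^2\cdot\det K$, where
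\[
K_{kl}=\frac{v'_kW_2v_l}{x_k-x_l}\quad\text{if }a_k=b_l,\qquad
K_{kl}=0\quad\text{otherwise.}
\]
\end{lemma}

\begin{proof}
The matrix in \eqref{det} has diagonal blocks $W(p_k)$ and off-diagonal blocks
$B_{kl}W_2$. Choose $g_k,g'_k\in\mathrm{SL}_d$ with
$g'_kW(p_k)g_k=\operatorname{diag}(0,1,\dots,1)$. The value of $\det K$ does
not depend on the factorizations of the adjugates, so we may take for $v_k$
the first column of $g_k$ and for $v'_k$ the first row of $g'_k$. In the new
bases, the part of degree $m$ in $t$ of the determinant is the minor formed by
the first row and first column of every block. This minor is
$\det(t_kK_{kl})$.
\end{proof}

\begin{corollary}\label{vanish}
If $W$ is a general split matrix with blocks of given sizes, then
$\Gamma_{W,\xi}=0$ for every ordering $\xi$.
\end{corollary}

\begin{proof}
For such $W$ we have $f\in\Omega$ and no branch is constant, so
Lemma~\ref{formula} applies for general small $y$. Let $V$ be the set of
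vertices $i$ such that $\xi_i$ is a branch of the determinant of the first
block. The vectors $v_k$ and $v'_k$ are supported in the first block if
$i(k)\in V$, and in the second block otherwise.

A nonzero term of $\det K$ would therefore give a permutation $\pi$ of the
marks which preserves the marks of $V$ and satisfies $a_k=b_{\pi(k)}$. Then
$V$ would be balanced. But $V$ is neither empty nor full, which contradicts
Lemma~\ref{balanced}.
\end{proof}

\subsection{The Szeg\H o kernel}

We now need a matrix $W$ for which $\Gamma_{W,\xi}$ vanishes only to low order
on each branch.

Suppose that $f=\det W\in\Omega$ defines a smooth curve $C$. Let $G$ and $G'$
be the cokernels of $W$ and of its transpose, as maps
$\OO(-2)^d\to\OO(-1)^d$. They are line bundles on $C$. The quotient maps give
a row $v'$ of sections of $G(1)$ and a column $v$ of sections of $G'(1)$, both
nowhere zero, with $v'W=0$ and $Wv=0$.

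For $p,q\in C$, the vector $\bigl(v'(p)W_jv(q)\bigr)_{j=0,1,2}$ is orthogonal
to both $p$ and $q$. It is thus of the form $S(p,q)\cdot(p\times q)$. The
components of the cross product $p\times q$ generate the ideal of the
diagonal, so $S$ is a section of $G\boxtimes G'$ with at most a simple pole
along the diagonal. For $p=q$ the vector is a nonzero multiple of the gradient
of $f$, so the residue of $S$ vanishes nowhere. This is the Szeg\H o kernel of
$G$. When $a_k=b_l$, the entry $K_{kl}$ is $-S(p_k,p_l)$, written in local
trivializations of $G$ and $G'$.

Let $o_i=(\xi_i(0),0)$ be the points of $C$ on the line $y=0$. The function
$y$ is a local coordinate at each of them. For a colour $c$, put
\[
Z_c^+=\sum_{a_k=c}o_{i(k)},\qquad Z_c^-=\sum_{b_l=c}o_{i(l)}.
\]
These divisors have the same degree by Lemma~\ref{balanced}, and disjoint
supports by \eqref{disjoint}. Let $K_c$ be the square submatrix of $K$ with
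rows $\{k:a_k=c\}$ and columns $\{l:b_l=c\}$. Its entries are power series in
$y_1,\dots,y_m$, and $\det K=\pm\prod_c\det K_c$.

\begin{lemma}\label{szego}
If $\HH^0(C,G(Z_c^--Z_c^+))=0$, then $\det K_c$ is a unit times
\[
\prod_{\substack{k<k',\ i(k)=i(k')\\ a_k=a_{k'}=c}}(y_k-y_{k'})
\prod_{\substack{l<l',\ i(l)=i(l')\\ b_l=b_{l'}=c}}(y_l-y_{l'}).
\]
\end{lemma}

\begin{proof}
The determinant is alternating in the row variables belonging to one vertex,
and likewise in the column variables. So it is divisible by the stated product.

Write $Z_c^\pm=\sum_i\nu_i^\pm o_i$. Let $S^{ij}_{st}$ be the coefficient of
$y(p)^sy(q)^t$ in the expansion of $S$ at $(o_i,o_j)$, for $0\le s<\nu_i^+$
and $0\le t<\nu_j^-$. Taking divided differences, we see that the value of the
quotient at the origin is, up to sign, the determinant of the matrix
$(S^{ij}_{st})$, with rows $(i,s)$ and columns $(j,t)$.

Expand $S(\cdot,q)$ at $q=o_j$. The coefficient of $y(q)^t$ is a section of
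$G$ which is regular away from $o_j$ and has a pole of order exactly $t+1$
there. These coefficients, for all the columns $(j,t)$, are thus linearly
independent elements of $\HH^0(G(Z_c^-))$. The matrix $(S^{ij}_{st})$ records
their restrictions to $Z_c^+$. A nonzero vector in its kernel would give a
nonzero section of $G(Z_c^--Z_c^+)$.
\end{proof}

\begin{proposition}\label{nonzero}
There are a matrix $W^\circ$ with $\det W^\circ\in\Omega$, an ordering
$\xi^\circ$, and a monomial $y^\mu$ with nonzero coefficient in
$\Gamma_{W^\circ,\xi^\circ}$, such that
\[
\sum_{k:\ i(k)=i}\mu_k\le2\rho(\rho-1)\qquad\text{for every vertex }i.
\]
\end{proposition}

\begin{proof}
Take a general $f\in\Omega$ and any ordering $\xi^\circ$. The curve $C$ is
smooth, of genus $g$ say, and every branch has nonzero derivative at $y=0$.
A general line bundle $G$ of degree $g-1$ satisfies $\HH^0(G)=0$ and
$\HH^0(G(Z_c^--Z_c^+))=0$ for all $c$. By \cite[Proposition 3.1]{Bea}, it is
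the cokernel of a matrix of linear forms $W^\circ$ with determinant $f$.

We apply Lemmas~\ref{formula} and~\ref{szego}. The difference $x_k-x_l$ is a
unit if $i(k)\ne i(l)$, and a unit times $y_k-y_l$ if $i(k)=i(l)$. Hence
$\Gamma_{W^\circ,\xi^\circ}$ is a unit times $\prod_iH_i$, where $H_i$ is a
product of differences of the variables belonging to the vertex $i$. Each
difference occurs at most four times, so
$\deg H_i\le4\binom\rho2=2\rho(\rho-1)$. Any monomial of $\prod_iH_i$ has the
required properties.
\end{proof}

\subsection{Proof of Theorem \ref{cusp}}

Put $w=2\rho(\rho-1)$ and $e=5d\rho$. By \eqref{expand}, the coefficient of
$y^\mu$ in $\Gamma_{W,\xi}$ is
\[
c(W,\xi)=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}(W)\,P_{\alpha\beta}(\xi),
\]
where $P_{\alpha\beta}$ is the coefficient of $y^\mu$ in
$\prod_k\xi_{i(k)}(y_k)^{\alpha_k}y_k^{\beta_k}$. Each vertex has at most
$\rho$ marks and $\alpha_k\le5d$. With the bound on $\mu$, this gives
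$P_{\alpha\beta}\in\cJ(w,e)$. Moreover
\[
m+e+(4w+1)(d-1)\le(8\rho^2-3\rho+3)\,d\le8\rho^2d\le n .
\]
So Lemma~\ref{trace} applies with $s=n-m$, $f^\circ=\det W^\circ$ and the
ordering $\xi^\circ$. Put
\[
\Psi(W)=\sum_\xi\lambda(\det W,\xi)\,c(W,\xi)
=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}(W)\,\Phi_{\alpha\beta}(\det W),
\]
where the $\Phi_{\alpha\beta}$ are homogeneous polynomials of degree $n-m$.
By Lemma~\ref{module} we have $\Psi\in\cS_n$. By Proposition~\ref{nonzero} and
Lemma~\ref{trace}(i), $\Psi(W^\circ)\ne0$. By Corollary~\ref{vanish}, $\Psi$
vanishes on general split matrices, hence on all of them. \qed

\subsection{Final calculation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $n\ge11\,d^{3/2}$. Theorem~\ref{forms} gives a nonzero
homogeneous polynomial $\Phi$ of degree $n$ that vanishes on the reducible
plane curves of degree $d$. For $r=1$ we get $Q_d\ne0$ from \eqref{dual}. For
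$r\ge2$, the polynomial $\Phi(\det W)$ lies in $\cS_n$ and vanishes on split
matrices. It is nonzero because every smooth plane curve is determinantal. So
$Q_d\ne0$ by Proposition~\ref{criterion}.

Suppose next that $r\ge2$ and $n\ge32\,d^{(r+1)/(r-1)}$. Then
$\rho=\lceil d^{1/(r-1)}\rceil\le2d^{1/(r-1)}$ satisfies the hypotheses of
Theorem~\ref{cusp}, and again $Q_d\ne0$. Since $d\le n^\kappa/32$ implies
$n\ge32\,d^{1/\kappa}$, we have proved (i).

Part (ii) is empty for $r=1$. For $r\ge2$ it is the case $\rho=2$ of
Theorem~\ref{cusp}. Part (iii) is Proposition~\ref{upper} for $r\ge2$. For
$r=1$ it follows from \eqref{dual} and the inequality $\delta_2(d)>d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion holds because $Q_{2k}\ne0$. For the second, take $n$
large, and put $s=\lceil n/2\rceil$ and $d=\lfloor(n-s)^\kappa/32\rfloor$.
Carry out the preceding construction with $n-s$ in place of $n$, and multiply
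the resulting polynomial by all homogeneous polynomials of degree $s$ on
$\Sy^dU$. By Lemma~\ref{module} and Proposition~\ref{criterion}, or by
\eqref{dual} if $r=1$, we obtain
\[
\dim Q_d\ \ge\ \dim\Sy^s(\Sy^dU)\ \ge\ \Bigl(\frac{d^2}{2s}\Bigr)^{s}
=\exp\bigl((\kappa-\tfrac12-o(1))\,n\log n\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}

Two questions remain open.

1) What is the exact exponent in a fixed rank? For the Hilbert scheme, the
exponent $\frac23$ is optimal if and only if
$\delta_2(d)=d^{3/2-o(1)}$. Our lower bound for $\delta_2(d)$ is only linear.

2) Can the constant $C(r)$ be taken independent of $r$? By
Theorem~\ref{main}(ii), the largest degree of a generator would then be of
order exactly $n$ for all $r\ge\log_2n$.

\end{document}
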